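\documentclass[10pt,reqno,oneside,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\hash}{\hspace{1pt} \# \hspace{1pt}}
\newcommand{\og}{\overline{g}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[Azumaya Crossed Products]{Azumaya Crossed Products and a Short Proof of Crawford's Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Crawford's criterion for a crossed product $A*G$ with an $X$-outer action to be Azumaya, including the formula for its rank. Both implications come from writing the projection $A*G \to A$ as a sum of two-sided multiplications. Beyond the definitions, the argument needs only the dual basis lemma and Nakayama's lemma, and it requires no chain conditions. The same method gives Crawford's criterion for inner actions of cyclic groups.
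\end{abstract}

\maketitle

\section{Introduction}
In this paper $\Bbbk$ denotes an algebraically closed field of characteristic zero. The main theorem of \cite{crawford} decides whether a crossed product $A*G$ with an $X$-outer action is Azumaya by looking at $A$ and at the action of $G$ on the centre $Z(A)$. Our purpose is to prove it directly from the definition of an Azumaya algebra.

We say that $G$ acts \emph{freely} on a commutative ring $Z$ if no element $g \neq e$ both stabilises a maximal ideal $\mathfrak{m}$ and acts trivially on $Z/\mathfrak{m}$.

\begin{thm}[Theorem \ref{outer}] \label{outerintro}
Let $T = A*G$, where $A$ is a prime $\Bbbk$-algebra and $G$ is a finite group whose action is $X$-outer. Then $T$ is prime, and it is noetherian if $A$ is. The ring $T$ is Azumaya if and only if
\begin{enumerate}[{\normalfont (1)},leftmargin=30pt,topsep=0pt,itemsep=0pt]
\item $A$ is Azumaya; and
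\item $G$ acts freely on $Z(A)$.
\end{enumerate}
When these conditions hold, $\rank T = |G|^2 \rank A$.
\end{thm}

In \cite[Theorem 1.1]{crawford}, $A$ is noetherian, $G$ acts $\Bbbk$-linearly on $Z(A)$, and freeness is phrased using stabilisers alone. That form of the criterion follows at once:

\begin{cor}[Corollary \ref{stab}] \label{stabintro}
In the setting of Theorem \ref{outerintro}, let $G$ act $\Bbbk$-linearly on $Z(A)$. If $A$ is Azumaya and all maximal ideals of $Z(A)$ have trivial stabiliser, then $T$ is Azumaya. The converse holds if these maximal ideals have residue field $\Bbbk$, and it holds whenever $A$ or $Z(A)$ is a finitely generated $\Bbbk$-algebra.
\end{cor}

The condition on residue fields is not printed in \cite[Theorem 1.1]{crawford}, but it is used in the proof, where $\Spec Z(A)$ is treated as an affine variety. Without it the converse is false; see Example \ref{field}. Theorem \ref{outerintro} agrees with Crawford's statement under this condition, and is the correct statement in general.

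The criterion has its roots in the Galois theory of rings: condition (2) says that $Z(A)$ is a $G$-Galois extension of $Z(A)^G$ \cite[Theorem 1.3]{chr}. For commutative $A$, the connection with Azumaya algebras goes back to Auslander and Goldman \cite{ag} and Ikehata \cite{ikehata}. For noncommutative $A$, Alfaro \cite{alfaro} (for skew group rings) and Szeto and Xue \cite{sx} (for cocycles with values in $Z(A)^G$) relate the Galois condition to $H$-separability of $T$ over $A$. The sufficiency of (1) and (2) is also proved, by base change to $Z(A)$, in \cite[\S 5]{huebschmann}. Further criteria are given in \cite{as,carvalho,paques}, and we refer to \cite{crawford} for a discussion of these.

Our contribution is therefore the proof. The argument in \cite{crawford} obtains (1) from separability theorems, including one of Carvalho \cite{carvalho}, and obtains (2) by counting dimensions of fibres. For the converse it uses flatness of free quotients from geometric invariant theory, the description of prime ideals in crossed products, and the Artin--Procesi Theorem. A proof along the Galois-theoretic lines above rests on the theory of separable and $H$-separable extensions. We use none of these results. If $T$ is Azumaya, then by definition the projection $\pi : T \to A$ is a sum of two-sided multiplications. This yields a single identity, \eqref{key}, in two variables. Setting one variable equal to $1$ gives (1), and setting the other equal to $1$ gives (2). Conversely, (2) lets us write $\pi$ as such a sum. We can then write down a dual basis which shows that $T$ is Azumaya, and whose trace is the rank.

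The method also gives the second criterion of Crawford \cite[Theorem 1.3]{crawford}, where primeness is now needed only in order to speak of ranks:

\begin{thm}[Theorem \ref{inner}] \label{innerintro}
Let a finite cyclic group $G$ act on a $\Bbbk$-algebra $A$ by inner automorphisms. Then $A \hash G$ is Azumaya if and only if $A$ is. If both rings are prime and Azumaya, their ranks agree.
\end{thm}

We do not revisit the applications of these criteria to quantum Kleinian singularities.

\subsection{Organisation of this paper}
Section \ref{prelim} sets up notation and proves two standard lemmas. Section \ref{outersec} contains the proofs of Theorem \ref{outerintro} and Corollary \ref{stabintro}, followed by two examples. Theorem \ref{innerintro} is proved in Section \ref{innersec}.

\section{Preliminaries} \label{prelim}
Nothing in this section is new. Proofs are included so that the whole argument can be checked in one place.

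\subsection{Azumaya algebras and frames}
Let $R$ be a ring with centre $Z$. By definition, $R$ is \emph{Azumaya} if it is finitely generated and projective over $Z$ and the map
\[
\theta : R \otimes_Z R^{\mathrm{op}} \to \End_Z(R), \qquad \theta(a \otimes b)(x) = axb,
\]
is bijective. If $R$ is also prime, then $Z$ is a domain, and $\rank R$ is the rank of the projective $Z$-module $R$. Thus $\rank R = \dim_K (K \otimes_Z R)$, where $K$ is the fraction field of $Z$.

A map $R \to R$ is \emph{elementary} if it has the form $x \mapsto \sum_j a_j x b_j$ with $a_j,b_j \in R$. Sums and composites of elementary maps are elementary. An elementary map extends to any ring containing $R$ once we fix a formula for it. A \emph{frame} for $R$ is a finite family $(f_i,r_i)$, where $r_i \in R$ and $f_i$ is an elementary map with values in $Z$, such that
\[
x = \sum_i f_i(x)\, r_i \qquad \text{for all } x \in R.
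\]
The next lemma is familiar from proofs of the Artin--Procesi Theorem (compare \cite[\S 13.7]{mandr}). A sharper characterisation, which we do not need, is due to Braun \cite{braun}; see also \cite{dicks}.

\begin{lem} \label{frame}
A ring $R$ is Azumaya if and only if it has a frame. If $R$ is prime and $(f_i,r_i)$ is a frame, then $\sum_i f_i(r_i) = (\rank R) \cdot 1$.
\end{lem}
\begin{proof}
$(\Rightarrow)$ Since $\theta$ is surjective, any finite dual basis of the $Z$-module $R$ is a frame.

$(\Leftarrow)$ A frame is a dual basis, so $R$ is finitely generated and projective over $Z$. Any $\phi \in \End_Z(R)$ satisfies $\phi(x) = \sum_i f_i(x)\phi(r_i)$, so $\theta$ is surjective. Suppose that $\sum_j a_j x b_j = 0$ for all $x$. Then $\sum_j (c a_j d) b_j = 0$ for all $c,d \in R$, and so $\sum_j f_i(a_j) b_j = 0$ because $f_i$ is elementary. Hence $\sum_j a_j \otimes b_j = \sum_i r_i \otimes \sum_j f_i(a_j) b_j = 0$, and $\theta$ is injective.

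For the last statement, take the trace of the identity map $x \mapsto \sum_i f_i(x) r_i$ of $K \otimes_Z R$.
\end{proof}

\subsection{Crossed products and $X$-outer actions}
Let $G$ be a finite group. A \emph{crossed product} $T = A*G$ is a ring containing $A$ which has a left $A$-basis of units $\og$, for $g \in G$, with $\overline{e} = 1$, $\og A = A \og$ and $A \og \overline{h} = A \overline{gh}$. If $\og\overline{h} = \overline{gh}$ for all $g,h$, it is the \emph{skew group ring} $A \hash G$. Put $\alpha_g(a) = \og a \og^{-1}$ for $a \in A$. Since $\alpha_g\alpha_h$ and $\alpha_{gh}$ differ by an inner automorphism of $A$, the rule $g \cdot z = \alpha_g(z)$ defines a group action on $Z(A)$. Clearly $Z(A)^G \subseteq Z(T)$. We write
\[
\pi : T \to A \subseteq T, \qquad \pi\Big(\sum_g a_g \og\Big) = a_e.
\]
This is a map of $A$-bimodules, and $t = \sum_g \pi(t \og^{-1})\, \og$ for all $t \in T$.

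Now let $A$ be prime. We use two of the defining properties of its symmetric Martindale ring of quotients $Q_s(A)$ \cite[\S 10]{passman}. Here $I$ and $I'$ are nonzero ideals of $A$.
\begin{enumerate}[label={\normalfont (Q\arabic*)},leftmargin=36pt,topsep=0pt,itemsep=0pt]
\item If $q \in Q_s(A)$ and $Iq = 0$, then $q = 0$.
\item If $\phi : I \to A$ is left $A$-linear, $\psi : I' \to A$ is right $A$-linear, and $\phi(x)y = x\psi(y)$ for all $x \in I$ and $y \in I'$, then $\phi$ is right multiplication by an element of $Q_s(A)$.
\end{enumerate}
The action of $G$ is \emph{$X$-outer} if no $\alpha_g$ with $g \neq e$ is conjugation by a unit of $Q_s(A)$. This hypothesis enters only through the following lemma, whose proof is the usual minimal support argument; see \cite[\S 12]{passman}.

\begin{lem} \label{centraliser}
If $A$ is prime and the action is $X$-outer, then the centraliser of $A$ in $T = A*G$ is $Z(A)$, and $T$ is prime.
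\end{lem}
\begin{proof}
We claim that if $\phi : I \to J$ is an additive bijection between nonzero ideals of $A$, and $\phi(axb) = a\phi(x)\alpha_g(b)$ for all $a,b \in A$ and $x \in I$, then $g = e$. Indeed, (Q2) applies to $\phi$ and $\psi = \phi\alpha_g^{-1} : \alpha_g(I) \to A$, so $\phi$ is right multiplication by some $q \in Q_s(A)$. In the same way, $\phi^{-1}$ is right multiplication by some $q'$. Then
\[
I(qq'-1) = J(q'q-1) = I(bq - q\alpha_g(b)) = 0 \qquad \text{for all } b \in A.
\]
By (Q1), $q$ is a unit and $\alpha_g(b) = q^{-1}bq$, which proves the claim.

Suppose that $\sum_g c_g \og$ centralises $A$, so that $bc_g = c_g\alpha_g(b)$ for all $b \in A$. If $c_g \neq 0$, then $Ac_g = c_gA$ is a nonzero ideal, and $x \mapsto xc_g$ is a bijection $A \to Ac_g$ because $A$ is prime. The claim gives $g = e$. So the centraliser is $Z(A)$.

Let $N$ be a nonzero ideal of $T$, and choose a nonzero element of $N$ whose support $S \subseteq G$ has least size. After multiplying by a unit, we may assume that $e \in S$. The elements of $N$ with support contained in $S$ form an $A$-bimodule $M$. For $g \in S$, let $\pi_g : M \to A$ take the coefficient of $\og$. This map is injective by minimality, and its image is a nonzero ideal. Applying the claim to $\pi_g\pi_e^{-1}$ gives $S = \{e\}$. Thus every nonzero ideal of $T$ has nonzero intersection with the prime ring $A$, and so $T$ is prime.
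\end{proof}

\section{Crossed products with an $X$-outer action} \label{outersec}
We now prove Theorem \ref{outerintro}. Write $Z = Z(A)$, and for $g \in G$ let $I_g$ be the ideal of $Z$ generated by the elements $z - g \cdot z$ with $z \in Z$. A maximal ideal $\mathfrak{m}$ contains $I_g$ exactly when $g$ stabilises $\mathfrak{m}$ and acts trivially on $Z/\mathfrak{m}$. So $G$ acts freely on $Z$ if and only if $I_g = Z$ for all $g \neq e$.

\begin{thm} \label{outer}
Let $T = A*G$, where $A$ is a prime $\Bbbk$-algebra and $G$ is a finite group whose action is $X$-outer. Then $T$ is prime, and it is noetherian if $A$ is. The ring $T$ is Azumaya if and only if
\begin{enumerate}[{\normalfont (1)},leftmargin=30pt,topsep=0pt,itemsep=0pt]
\item $A$ is Azumaya; and
\item $G$ acts freely on $Z(A)$.
\end{enumerate}
When these conditions hold, $\rank T = |G|^2 \rank A$.
\end{thm}
\begin{proof}
Lemma \ref{centraliser} shows that $T$ is prime. It is a finitely generated $A$-module on each side, so it is noetherian if $A$ is.

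$(\Rightarrow)$ Let $(F_i,t_i)$ be a frame for $T$. By Lemma \ref{centraliser} we have $Z(T) \subseteq A$. So $\pi$ is $Z(T)$-linear and therefore elementary, say $\pi(t) = \sum_j c_j t d_j$. Define
\[
f_i(t) = \sum_j c_j F_i(d_j t) \qquad \text{for } t \in T.
\]
As $F_i$ has central values, $f_i(t)\, r = \sum_j c_j r F_i(d_j t)$ for all $r,t \in T$. Multiplying on the right by $t_i$ and summing over $i$ gives
\begin{equation} \label{key}
\sum_i f_i(t)\, r\, t_i = \pi(r)\, t.
\end{equation}
If instead we fix $i$ and substitute a formula $F_i(t) = \sum_l s_l t s_l'$, we get $f_i(t)\, r = \sum_l \pi(r s_l)\, t s_l'$. Comparing the cases $r \in A$ and $r = 1$ shows that $f_i(t)$ commutes with $A$, so $f_i(T) \subseteq Z$ by Lemma \ref{centraliser}. For $a \in A$ we then have $f_i(a) = \pi(f_i(a)) = \sum_l \pi(s_l)\, a\, \pi(s_l')$, so $f_i$ restricts to an elementary map of $A$.

Put $r = 1$ in \eqref{key}. This gives $t = \sum_i f_i(t)\, t_i$, so $T$ is a finitely generated left $Z$-module. Applying $\pi$ gives $a = \sum_i f_i(a)\, \pi(t_i)$ for $a \in A$. Hence $A$ has a frame, and (1) holds.

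Put $t = 1$ in \eqref{key}, and write $z_i = f_i(1) \in Z$. Taking $r = 1$, and then $r = \og^{-1}$ with $g \neq e$, we find that
\[
\sum_i z_i t_i = 1, \qquad \sum_i (g \cdot z_i)\, t_i = \og\, \pi(\og^{-1}) = 0.
\]
Subtracting shows that $I_g T = T$. Since $T$ is a faithful finitely generated left $Z$-module, Nakayama's lemma gives $I_g = Z$. Hence (2) holds.

$(\Leftarrow)$ Given $g \neq e$, write $1 = \sum_l w_l (z_l - g \cdot z_l)$ with $w_l,z_l \in Z$. The map
\[
t \mapsto \sum_l w_l \big( t z_l - (g \cdot z_l)\, t \big)
\]
is the identity on $A$, vanishes on $A\og$, and sends each $A\overline{h}$ into itself. The composite of these maps over all $g \neq e$ is therefore $\pi$, and so $\pi(t) = \sum_j x_j t y_j$ for some $x_j,y_j \in Z$. Evaluating at $\og$ gives
\begin{equation} \label{galois}
\sum_j x_j\, (g \cdot y_j) = \delta_{g,e} \qquad \text{for all } g \in G.
\end{equation}
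The elementary map $\tr(t) = \sum_g \og t \og^{-1}$ sends $Z$ into $Z^G \subseteq Z(T)$, and \eqref{galois} shows that $z = \sum_j \tr(y_j z)\, x_j$ for all $z \in Z$.

Let $(f_i,a_i)$ be a frame for $A$. For every $t \in T$,
\[
t = \sum_g \pi(t\og^{-1})\, \og
= \sum_{g,i} f_i\big(\pi(t\og^{-1})\big)\, a_i \og
= \sum_{g,i,j} \underbrace{\tr\Big( y_j f_i\big(\pi(t\og^{-1})\big) \Big)}_{F_{gij}(t)}\, x_j a_i \og.
\]
Each $F_{gij}$ is a composite of elementary maps of $T$ and takes values in $Z(T)$. Thus $(F_{gij},\, x_j a_i \og)$ is a frame, and $T$ is Azumaya. Finally, Lemma \ref{frame} and \eqref{galois} give
\[
\rank T = \sum_{g,i,j} F_{gij}(x_j a_i \og) = \sum_g \tr\Big( \sum_j y_j x_j \sum_i f_i(a_i) \Big) = |G| \tr(\rank A) = |G|^2 \rank A.
\]
This is an equality of integers because the characteristic is zero.
\end{proof}

\begin{rem}
Elements satisfying \eqref{galois} are the Galois coordinates of \cite[Theorem 1.3]{chr}. Their construction as a product over $g \neq e$, and the resulting expansion of $z \in Z$, are classical and come from that source. The step from $I_gT = T$ to $I_g = Z$ is close to the main result of \cite{sx2}.
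\end{rem}

It remains to translate the theorem into the language of stabilisers.

\begin{cor} \label{stab}
In the setting of Theorem \ref{outer}, let $G$ act $\Bbbk$-linearly on $Z(A)$. If $A$ is Azumaya and all maximal ideals of $Z(A)$ have trivial stabiliser, then $T$ is Azumaya. The converse holds if these maximal ideals have residue field $\Bbbk$, and it holds whenever $A$ or $Z(A)$ is a finitely generated $\Bbbk$-algebra.
\end{cor}
\begin{proof}
An action with trivial stabilisers is free, which gives the first statement. Conversely, let $T$ be Azumaya, so that $A$ is Azumaya and the action is free. If $Z/\mathfrak{m} = \Bbbk$, then the stabiliser of $\mathfrak{m}$ acts trivially on $Z/\mathfrak{m}$, and so it is trivial.

If $Z$ is finitely generated, then $Z/\mathfrak{m} = \Bbbk$ for all $\mathfrak{m}$ by the Nullstellensatz. If $A$ is finitely generated, then so is $Z$. This is the Artin--Tate lemma \cite[Lemma 13.9.10]{mandr}: if a finitely generated $\Bbbk$-algebra is a finite module over a central subalgebra, then that subalgebra is finitely generated.
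\end{proof}

Our first example shows why residue fields have to be mentioned.

\begin{example} \label{field}
Let $A$ be the field $\Bbbk(u)$, and let $G = \langle g \rangle$ have order two, with $g \cdot u = -u$. Then $A$ is prime noetherian, and the action is $\Bbbk$-linear and $X$-outer. The ring $A \hash G \cong M_2(\Bbbk(u^2))$ is Azumaya, although $G$ stabilises the maximal ideal $0$. The action is free in our sense, since $u - g \cdot u = 2u$ is a unit.
\end{example}

The second makes the proof explicit for a ring arising from a quantum Kleinian singularity in \cite[\S 5]{crawford}.

\begin{example}
Let $A = \Bbbk_{-1}[u^{\pm 1},v^{\pm 1}][(u^2-v^2)^{-1}]$, where $vu = -uv$, and let $S_2$ interchange $u$ and $v$. The set $B = \{1,u,v,uv\}$ is a basis of $A$ over its centre, and the coefficient of $r \in B$ is given by the elementary map $a \mapsto \frac14 \sum_{s \in B} s a r^{-1} s^{-1}$. So $A$ is Azumaya of rank $4$. The action is $X$-outer because it moves the central element $u^2$, and it is free because $u^2-v^2$ is a unit. Here
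\[
\pi(t) = (u^2-v^2)^{-1} (t u^2 - v^2 t),
\]
and $A \hash S_2$ is Azumaya of rank $16$.
\end{example}

\section{Skew group algebras with an inner cyclic action} \label{innersec}
For inner actions, frames pass directly between $A$ and $A \hash G$. The description of the centre used below is that of \cite[Lemma 4.1]{crawford}, and we rederive it along the way.

\begin{thm} \label{inner}
Let a finite cyclic group $G$ act on a $\Bbbk$-algebra $A$ by inner automorphisms. Then $T = A \hash G$ is Azumaya if and only if $A$ is. If both rings are prime and Azumaya, their ranks agree.
\end{thm}
\begin{proof}
Let $G = \langle g \rangle$ have order $n$, and choose a unit $\eta \in A$ with $\alpha_g(a) = \eta a \eta^{-1}$. The element $w = \eta^{-1}\og$ commutes with $A$, and hence with $\og = \eta w$, so it is central. The powers $w^j = \eta^{-j}\og^j$ with $0 \leqslant j < n$ form an $A$-basis of $T$. Therefore $Z(T) = \bigoplus_j Z(A) w^j$.

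$(\Rightarrow)$ Let $(F_i,t_i)$ be a frame for $T$, and write $t_i = \sum_j w^j a_{ij}$ with $a_{ij} \in A$. For $a \in A$, put $f_{ij}(a) = \pi(F_i(a) w^j) \in Z(A)$. Expanding the coefficients of $F_i$ in powers of $w$ shows that $f_{ij}$ is a sum of maps $a \mapsto bac\,\pi(w^l)$ with $b,c \in A$, so it is an elementary map of $A$. Applying $\pi$ to $a = \sum_i F_i(a)\, t_i$ gives $a = \sum_{i,j} f_{ij}(a)\, a_{ij}$. Thus $A$ has a frame.

$(\Leftarrow)$ Let $(f_i,a_i)$ be a frame for $A$, and extend each $f_i$ to an elementary map of $T$. Then $f_i(aw^j) = f_i(a)w^j \in Z(T)$ for $a \in A$, so $(f_i,a_i)$ is also a frame for $T$. In the prime case both ranks equal $\sum_i f_i(a_i)$, by Lemma \ref{frame}.
\end{proof}

\end{document}
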